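\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumerate,epigraph}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inc}{\mathrm{inc}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\sqrtp}{{\sqrt{\smash[b]p}}}
\newcommand{\sfX}{\mathsf X}
\newcommand{\sfB}{\mathsf B}
\newcommand{\sfC}{\mathsf C}
\newcommand{\sfF}{\mathsf F}
\newcommand{\sfG}{\mathsf G}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}

\begin{document}

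\title[Suzuki--Ree groups and mixed groups as algebraic groups]{Suzuki--Ree groups and mixed groups as algebraic groups: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    De Medts and Naert showed that the Suzuki--Ree groups and the mixed groups of Tits are groups of rational points
    of linear algebraic groups over twisted and mixed fields.
    We prove this without the theory of isogenies.
    A mixed group turns out to consist of those elements of a Chevalley group whose matrix on a quotient of the adjoint module has entries in the smaller field.
    This follows from Gaussian elimination, and the required mixed Hopf algebra is then generated by matrix coefficients and $p$-th powers.
\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

\epigraph{\small\emph{These groups are ``like'' groups of Lie type in that they admit root group data [\dots], but they are not algebraic groups.}}
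    {Daniel Allcock, on the groups of Suzuki and Ree \cite[\S 3]{All}}

In characteristic $2$ and $3$, Chevalley groups with two root lengths have subgroups of a kind not seen elsewhere:
the Suzuki--Ree groups \cite{Tits-SR}, which depend on a square root of the Frobenius map,
and the mixed groups \cite[10.3.2]{Tits74}, which depend on two fields $\ell^p \subseteq k \subseteq \ell$.
There have been several approaches to describing them by equations.

\begin{itemize}
    \item
        Conrad, Gabber and Prasad \cite[Chapter 7]{PRG} construct a \emph{very special isogeny} onto the group with the dual root system,
        and obtain their exotic pseudo-reductive groups as preimages under its Weil restriction.
    \item
        De Medts and Naert \cite[Theorems 5.5 and 5.6]{DMN}, following \cite{Naert}, realize both families as rational points of linear algebraic groups
        over \emph{twisted} and \emph{mixed} rings.
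        For the mixed groups they take the very special isogeny from \cite{PRG}, transfer it to the adjoint groups by the Isogeny Theorem,
        and compare Bruhat normal forms in its source and its target.
    \item
        Nuzhin and Stepanov \cite{NS} construct the isogenies between $\sfB_n$ and $\sfC_n$ from generators and relations.
        Smolensky \cite{Smo} obtains the isogenies from explicit representations, type by type, and uses them to define both families over rings.
\end{itemize}

We give a simpler proof of the two theorems of De Medts and Naert, which are Theorems~\ref{thm:suz-ree} and~\ref{thm:mixed} below.
The main saving concerns the mixed groups.
All the approaches above begin by producing a homomorphism to a second Chevalley group, but a homomorphism to a general linear group is enough.
We let $G$ act on its Lie algebra modulo the short roots, and we never determine the image of this representation $\rho$.
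The mixed group is $\rho^{-1}(\GL_d(k))$ (Proposition~\ref{pr:mixed}), and its mixed Hopf algebra is simply an inclusion $B \subseteq \F_p[G]$.
The dual group, the very special isogeny, the Isogeny Theorem and the uniqueness of the Bruhat normal form are no longer needed.
What remains of the structure theory is the covering of $G$ by translates of the big cell, together with Chevalley's formulas for the adjoint action.

For the Suzuki--Ree groups we keep the short formal argument of \cite{DMN}.
There the endomorphism occurring in the definition of these groups is known to be algebraic from Chevalley's theory of special isogenies;
here this is read off from the same covering.

The representation $\rho$ is classical.
The short root ideal appears in \cite{St61}, and its invariance is the first step of the construction in \cite[\S 7.1]{PRG}; we include a proof.
Closest to our use of it is \cite{Smo}, where for $\sfG_2$ and $\sfF_4$ the isogeny is realized on this very quotient,
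and mixed groups are defined by intersecting its image with the points over a subfield.
The framework of twisted and mixed rings, and the idea of viewing a mixed group as a preimage, are taken from \cite{Naert,DMN}.

\section{Chevalley groups}\label{se:chevalley}

Let $\Phi$ be a root system of type $\sfX_n \in \{\sfB_n, \sfC_n, \sfF_4, \sfG_2\}$, $n \geq 2$, with simple roots~$\Sigma$.
Put $p = 3$ for $\sfG_2$ and $p = 2$ otherwise.
All rings are commutative $\F_p$-algebras, and $\fr$ is the map $a \mapsto a^p$.

Let $G$ be the split algebraic group of type $\sfX_n$ over $\F_p$, either simply connected or adjoint.
We write $A = \F_p[G]$ for its Hopf algebra and $\Fr \colon G \to G$ for the endomorphism dual to $\fr_A$.
Fix a split maximal torus $T$ and parametrize the root groups by maps $x_r \colon \mathbb G_a \to G$ coming from a Chevalley basis.
The root groups generate $G$ as an algebraic group.
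Let $U^+$ and $U^-$ be generated by the positive and the negative root groups, and put
\[ n_r(t) = x_r(t)x_{-r}(-t^{-1})x_r(t), \qquad h_r(t) = n_r(t)n_r(1)^{-1}. \]
For each $w$ in the Weyl group, choose a representative $n_w \in G(\F_p)$ that is a product of elements $n_r(1)$.
We will use the following standard facts; see \cite[II.1.7--1.10]{Jantzen}.

\begin{proposition}\label{pr:cell}
    The product of the positive (negative) root groups, in any order, maps isomorphically onto the variety $U^+$ (respectively $U^-$).
    Multiplication identifies $U^- \times T \times U^+$ with an open subvariety $\Omega$ of $G$, and the translates $n_w\Omega$ cover~$G$.
\end{proposition}

\section{Suzuki--Ree groups}\label{se:suz-ree}

In this section $\sfX_n \in \{\sfB_2, \sfF_4, \sfG_2\}$ and $G$ is simply connected.
For any field $k$, the group $G(k)$ is generated by the elements $x_r(t)$ \cite[\S 5]{St68},
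and the center of $G$, which is $\mu_p$ or trivial, has no non-trivial $k$-points.
Hence $G(k)$ is identified with the abstract adjoint Chevalley group $\langle x_r(t) \mid r \in \Phi,\ t \in k \rangle$ used in \cite{Carter} and \cite[\S 2]{DMN}.

The Suzuki--Ree groups are defined as follows.
Put $\lambda(r) = p$ for long roots and $\lambda(r) = 1$ for short roots.
The symmetry of the Coxeter diagram gives an involution $r \mapsto \overline r$ of $\Phi$ that preserves $\Sigma$,
commutes with $r \mapsto -r$ and exchanges the two lengths.
For a suitable choice of signs in the Chevalley basis, the abstract group $G(k)$ has an endomorphism
\begin{equation}\label{eq:alpha}
    \alpha_\pi \colon x_r(t) \mapsto x_{\overline r}\bigl(t^{\lambda(\overline r)}\bigr) .
\end{equation}
(This is \cite[Propositions 12.3.3 and 12.4.1]{Carter} for perfect $k$; in general, restrict from the algebraic closure.)
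An endomorphism $\sigma$ of $k$ with $\sigma^2 = \fr$ induces a second endomorphism $\alpha_\sigma = G(\sigma)$, and one sets
\[ {}^2\sfX_n(k,\sigma) := \{ g \in G(k) \mid \alpha_\pi(g) = \alpha_\sigma(g) \} . \]

\begin{proposition}\label{pr:algebraic}
    There is an endomorphism $\pi$ of the $\F_p$-group $G$ with $\pi^2 = \Fr$ that induces $\alpha_\pi$ on $G(k)$ for every field $k$.
\end{proposition}
\begin{proof}
    Consider $\alpha_\pi$ on the points over an algebraic closure $K$ of $\F_p$.
    By \eqref{eq:alpha}, it is given by $\F_p$-morphisms on $U^-$ and on $U^+$.
    The same is true on $T$, because $\alpha_\pi(h_r(t)) = h_{\overline r}(t^{\lambda(\overline r)})$
    and $\prod_{r \in \Sigma} h_r \colon \mathbb G_m^n \to T$ is an isomorphism.
    As $\alpha_\pi$ is a homomorphism and $\alpha_\pi(n_w) \in G(\F_p)$, it is given by an $\F_p$-morphism on each $n_w\Omega$.

    Morphisms of varieties are determined by their values on $K$-points.
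    So these morphisms glue to an endomorphism $\pi$ of $G$, and $\pi$ satisfies \eqref{eq:alpha} identically in $t$.
    Finally, $\pi^2$ and $\Fr$ agree on the root groups, since $\lambda(r)\lambda(\overline r) = p$.
\end{proof}

\section{Mixed groups}\label{se:mixed}

Now let $G$ be any of the groups of section~\ref{se:chevalley}, and let $\ell^p \subseteq k \subseteq \ell$ be fields.
The \emph{mixed group} $\sfX_n(k,\ell)$ is the subgroup of $G(\ell)$ generated by
\[ T(k,\ell) := \{ h \in T(\ell) \mid r(h) \in k \text{ for every long root } r \}, \]
the groups $x_r(k)$ for $r$ long, and the groups $x_r(\ell)$ for $r$ short.
In \cite{DMN} the group $G$ is adjoint; the proof below does not distinguish between the two cases.

The group $G$ acts on the Lie algebra of its adjoint group,
\[ \fg = \fh \oplus \bigoplus_{r \in \Phi} \F_p e_r , \qquad \fh = \hom(\Z\Phi, \F_p) . \]
We write $r(z)$ for the value of $z \in \fh$ on $r$, and we also denote the image of a coroot in $\fh$ by $r^\vee$.
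The action is given by Chevalley's formulas \cite[\S 4.3]{Carter}, reduced modulo $p$ on the lattice spanned by the $e_r$ and the coweights:
\begin{equation}\label{eq:ad1}
\begin{gathered}
    x_r(t) z = z - t\, r(z) e_r \quad (z \in \fh), \\
    x_r(t) e_r = e_r, \qquad x_r(t) e_{-r} = e_{-r} + t r^\vee - t^2 e_r ,
\end{gathered}
\end{equation}
and, for each maximal $r$-string of roots $s_j = s_0 + jr$ ($0 \leq j \leq m$) in $\Phi \setminus \{\pm r\}$,
\begin{equation}\label{eq:ad2}
    x_r(t) e_{s_j} = e_{s_j} + \sum_{j < i \leq m} \pm \binom{i}{j} t^{i-j} e_{s_i} .
\end{equation}

Let $\fn \subseteq \fg$ be the span of all $e_s$ and $s^\vee$ with $s$ a short root, and let $V := \fg/\fn$.
The $e_r$ with $r$ long, together with some elements of $\fh$, give a basis of $V$.
We order this basis by decreasing height of the weights, and we put $d := \dim V$.

\begin{lemma}\label{le:rho}
    The subspace $\fn$ is $G$-invariant, so $V$ affords a representation $\rho \colon G \to \GL_d$ over $\F_p$.
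    If $r$ is short, then the entries of $\rho(x_r(t))$ lie in $\F_p[t^p]$.
\end{lemma}
\begin{proof}
    The reflection in $r$ exchanges the ends of an $r$-string.
    So the ends have the same length, the roots between them are strictly shorter, and $m = \langle s_m, r^\vee \rangle$.
    Recall also that $\langle a, b^\vee \rangle \in \{0, \pm p\}$ when $a$ is a long root and $b$ a short root.

    Suppose that $r$ is long.
    Then $x_r(t)$ fixes $s^\vee$ for every short root $s$.
    Moreover $m \leq 1$ for every $r$-string, so a string through a short root contains only short roots.
    Hence $x_r(t)$ preserves $\fn$.

    Suppose that $r$ is short.
    Modulo $\fn$, the element $x_r(t)$ fixes the vectors in \eqref{eq:ad1}, and also those belonging to a string without long roots.
    Any other string has $m \in \{0,p\}$, and its only long roots are its ends.
    The vector $e_{s_m}$ is fixed, and for $m = p$,
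    \[ x_r(t) e_{s_j} \equiv e_{s_j} \pm \binom{p}{j} t^{p-j} e_{s_p} \pmod{\fn} \qquad (0 \leq j < p). \]
    The last term vanishes for $0 < j < p$ and equals $\pm t^p e_{s_p}$ for $j = 0$.
    Both claims follow.
\end{proof}

\begin{proposition}\label{pr:mixed}
    We have $\sfX_n(k,\ell) = \{ g \in G(\ell) \mid \rho(g) \in \GL_d(k) \}$.
\end{proposition}
\begin{proof}
    Write $\Gamma$ for the group on the left and $H$ for the group on the right.
    For $h \in T(\ell)$, the matrix $\rho(h)$ is diagonal, with entries $r(h)$ for the long roots $r$ and $1$ elsewhere on the diagonal.
    So $H \cap T(\ell) = T(k,\ell)$.
    The other generators of $\Gamma$ lie in $H$ as well, by Lemma~\ref{le:rho} and because $\ell^p \subseteq k$.
    Thus $\Gamma \subseteq H$.

    Conversely, let $g \in H$.
    Since all $n_w$ lie in $\Gamma$, Proposition~\ref{pr:cell} allows us to assume that $g = vhu$
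    with $v \in U^-(\ell)$, $h \in T(\ell)$ and $u \in U^+(\ell)$.
    Then
    \[ \rho(g) = \rho(v)\rho(h)\rho(u) \]
    is a product of a lower unitriangular, an invertible diagonal and an upper unitriangular matrix.
    Such a factorization is unique, and Gaussian elimination computes it within the field $k$.
    So $v, h, u \in H$, and in particular $h \in \Gamma$.

    Suppose that $u \notin \Gamma$.
    Write $u = \prod_{s > 0} x_s(t_s)$ in order of non-decreasing height.
    After removing initial factors that lie in $\Gamma$, we may assume that the product starts with $x_r(t_r)$, where $r$ is long and $t_r \notin k$.
    Being conjugate to a simple root, $r$ belongs to a basis of $\Z\Phi$, so there is a $z \in \fh$ with $r(z) = 1$.
    All roots left in the product have height at least that of $r$, so $r$ is not a sum of two or more of them, even with repetitions.
    Therefore only the first factor contributes to the coefficient of $e_r$ in $uz$, and by \eqref{eq:ad1} this coefficient is $-t_r$.
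    But $\rho(u)$ maps the class of $z$ into $V \otimes k$, so $t_r \in k$, a contradiction.
    Hence $u \in \Gamma$.
    The same argument with the negative roots gives $v \in \Gamma$, and so $g \in \Gamma$.
\end{proof}

\section{Algebraic groups over twisted and mixed rings}\label{se:alggrp}

We recall the notions from \cite[\S\S 4--5]{DMN} that occur in the two theorems.

\begin{definition}\phantomsection\label{def:rings}
    \begin{enumerate}[(i)]
        \item
            A \emph{twisted ring} $(R,\varphi)$ is a ring $R$ with an endomorphism $\varphi$ such that $\varphi^2 = \fr$.
            A \emph{mixed ring} $(R_1,R_2,\varphi_1,\varphi_2)$ consists of ring homomorphisms $\varphi_1 \colon R_1 \to R_2$ and $\varphi_2 \colon R_2 \to R_1$
            whose composition in either order is $\fr$.
            Morphisms are ring homomorphisms, respectively pairs of them, commuting with these maps.
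            Fields $\ell^p \subseteq k \subseteq \ell$ give a mixed ring $(k,\ell) := (k,\ell,\inc,\fr)$.
        \item
            Let $S$ be a twisted (mixed) ring.
            An \emph{$S$-algebra} is a twisted (mixed) ring with a morphism from $S$.
            A \emph{linear algebraic group} over $S$ is a functor from $S$-algebras to groups
            that is represented, as a functor to sets, by a finitely generated $S$-algebra.
    \end{enumerate}
\end{definition}

The initial twisted ring is $\F_\sqrtp := (\F_p,\id)$ and the initial mixed ring is $(\F_p,\F_p)$.
In both categories, the componentwise tensor product over $\F_p$ is the coproduct.
So if a linear algebraic group over the initial ring is represented by $C$, then its restriction to $S$-algebras is represented by $C \otimes S$.
This \emph{base change} is a linear algebraic group over $S$ with the same group of $S$-points.
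It is therefore enough to construct our groups over the initial rings.

\begin{theorem}\label{thm:suz-ree}
    Let $\sfX_n \in \{\sfB_2,\sfF_4,\sfG_2\}$, and let $k$ be a field of characteristic $p$ with an endomorphism $\sigma$ such that $\sigma^2 = \fr$.
    Then ${}^2\sfX_n(k,\sigma) = \tilde G(k,\sigma)$ for a linear algebraic group $\tilde G$ over $(k,\sigma)$.
    One can take $\tilde G$ to be the base change of a group over $\F_\sqrtp$ that depends only on $\sfX_n$.
\end{theorem}
\begin{proof}
    Take $G$ and $\pi$ as in Proposition~\ref{pr:algebraic}, so that $(A,\pi^*)$ is a twisted ring.
    A morphism $(A,\pi^*) \to (R,\varphi)$ is a point $g \in G(R) = \hom(A,R)$ with $g \circ \pi^* = \varphi \circ g$.
    Hence $(A,\pi^*)$ represents the group-valued functor
    \[ (R,\varphi) \leadsto \{ g \in G(R) \mid \pi(g) = G(\varphi)(g) \} , \]
    whose value at $(k,\sigma)$ is ${}^2\sfX_n(k,\sigma)$.
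\end{proof}

\begin{theorem}\label{thm:mixed}
    Let $\sfX_n \in \{\sfB_n,\sfC_n,\sfF_4,\sfG_2\}$, and let $\ell^p \subseteq k \subseteq \ell$ be fields of characteristic $p$.
    Then $\sfX_n(k,\ell) = \hat G(k,\ell)$ for a linear algebraic group $\hat G$ over $(k,\ell)$.
    One can take $\hat G$ to be the base change of a group over $(\F_p,\F_p)$ that depends only on $G$.
\end{theorem}
\begin{proof}
    Let $B \subseteq A$ be the subalgebra generated by $A^p$ and $\rho^*\F_p[\GL_d]$.
    It is the image of the map dual to the homomorphism $(\Fr,\rho) \colon G \to G \times \GL_d$, and hence a finitely generated Hopf subalgebra.
    Since $A^p \subseteq B \subseteq A$, we have a mixed ring
    \[ \hat A := (B, A, \inc, \fr) . \]
    A morphism $\hat A \to (R_1,R_2,\varphi_1,\varphi_2)$ is an element $(y,g)$ of the group $\hom(B,R_1) \times \hom(A,R_2)$ such that
    \[ \varphi_1 \circ y = g \circ \inc \qquad \text{and} \qquad \varphi_2 \circ g = y \circ \fr . \]
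    These equations define a subgroup, because $\inc$ and $\fr$ are morphisms of Hopf algebras over $\F_p$.
    So $\hat A$ represents a linear algebraic group over $(\F_p,\F_p)$.

    For the mixed ring $(k,\ell)$, the first equation says that $g(B) \subseteq k$ and that $y$ is the restriction of $g$; the second is then automatic.
    As $g(A^p) \subseteq \ell^p \subseteq k$ for every $g \in G(\ell)$, the condition $g(B) \subseteq k$ means that $\rho(g) \in \GL_d(k)$.
    By Proposition~\ref{pr:mixed}, the projection $(y,g) \mapsto g$ thus identifies the group of $(k,\ell)$-points with $\sfX_n(k,\ell)$.
\end{proof}

\section{Concluding remarks}

We finish by checking that, for adjoint $G$, our constructions give the same algebraic groups as those in \cite{DMN}.
This is not needed for the proofs above.

\begin{remark}
    Proposition~\ref{pr:algebraic} also holds for adjoint $G$, with $G(k)$ replaced by the subgroup generated by the root elements.
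    Only the step concerning $T$ changes.
    The group $T(K)$ is generated by the $h_r(t)$, so $\alpha_\pi$ preserves it.
    Applying $\alpha_\pi$ to $h x_r(1) h^{-1} = x_r(r(h))$ gives
    \[ \overline r(\alpha_\pi(h)) = r(h)^{\lambda(\overline r)} . \]
    This defines an $\F_p$-morphism, because the simple roots are now coordinates on $T$.
    The resulting twisted ring $(A,\pi^*)$ is the one used in \cite{DMN}.
    So Theorem~\ref{thm:suz-ree} remains true if the Suzuki--Ree groups are defined inside the group of all $k$-points of the adjoint group.

    The two conventions differ for $\sfB_2$ over an imperfect field.
    Let $a$ be the short and $b$ the long simple root, and choose $t \in k \setminus \sigma(k)$.
    The element $h \in T(k)$ with $a(h) = t$ and $b(h) = \sigma(t)$ satisfies $\pi(h) = G(\sigma)(h)$.
    It does not lift to a $k$-point of the simply connected group, because $b(h)$ is not a square in $k$.
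\end{remark}

\begin{remark}
    Let $G$ be adjoint, and let $\beta \colon G \to \overline G$ be the very special isogeny over $\F_p$ onto the adjoint group of dual type.
    The differentials of $\beta$ and $\rho$ have the same kernel: it is spanned by the $e_s$ with $s$ short and the $z \in \fh$ killed by all long roots.
    Subgroup schemes of $\ker \Fr$ are determined by their Lie algebras \cite[II, \S 7, no.~4]{DG}, so $\ker\beta = \ker(\Fr,\rho)$.
    It follows that $B = \beta^*\F_p[\overline G]$.
    The components of $\hat G$ are therefore $\overline G$ over $k$ and $G$ over $\ell$, joined by the very special isogenies, as in \cite{DMN}.
\end{remark}

\end{document}
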